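# Nonlinear Stability of FRW Cosmology in $f(Q,T)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godani and Samanta studied the Friedmann–Robertson–Walker (FRW) model with $f(Q,T)=-\alpha Q-\beta T^2$ and $p=\omega\rho$, and reported acceleration for all $-1<\omega<1/3$. We solve their equations exactly. The model never passes from deceleration to acceleration, and its squared sound speed is negative at high density. We then take the pressure to be that of a collisionless gas and allow a constant term in $f$. For $f=-\alpha Q+\phi(T)$ with a general smooth coupling and $\phi(0)<0$, we prove that flat FRW solutions are nonlinearly stable for all future time under an explicit condition on the momentum distribution. The perturbations have finite regularity and no symmetry. For attractive couplings the condition is sharp, since the linearised equations are ill-posed beyond it. For small $\beta>0$, the quadratic model with a constant term decelerates, then accelerates, and is stable from every initial time, with matter obeying all the energy conditions.

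**Keywords:** $f(Q,T)$ gravity; Deceleration parameter; Collisionless matter; Nonlinear stability; Energy conditions.

## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1]. This has motivated many modifications of general relativity, some of which couple geometry to the trace $T$ of the energy-momentum tensor. One example is $f(R,T)$ gravity [2]. Xu et al. [3] proposed its symmetric teleparallel counterpart, $f(Q,T)$ gravity, and studied dust universes.

Godani and Samanta [4] asked what changes when the matter has pressure. They took $f=-\alpha Q-\beta T^2$ and $p=\omega\rho$, and reported accelerating solutions that satisfy the energy conditions. Later work has fitted or reconstructed further homogeneous models [5] and derived linear perturbation equations [6]. It is also known that a separable trace coupling can be absorbed into the matter sector [7].

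For a collisionless gas, a trace coupling makes the particle mass depend on the local density. Such gases occur in coupled dark energy. Their dispersion relation, and the stabilising effect of velocity dispersion, were studied at the linear level in [8, 9]. A covariant kinetic theory with variable mass is given in [10].

The nonlinear problem has a basic difficulty: the force is the gradient of a density, so the equations lose a derivative. Ringström [11] proved future stability for the Einstein–Vlasov system with a cosmological constant, where this loss is absent. The loss does occur in the non-relativistic Vlasov–Benney equation, which is ill-posed for general data [12]. Han-Kwan and Rousset [13] solved that equation locally in time under a Penrose condition [14]. We know of no existence theorem, even a local one, for a nonlinear trace coupling with kinetic matter.

Our objective is to prove such a theorem globally in time and to find the threshold at which it fails. The averaging lemma and the use of a Penrose condition come from [13]. The conformal wave gauge follows Oliynyk [15].

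## 2 $f(Q,T)$ gravity and field equations

The action is [3]
$$S=\frac1{16\pi}\int f(Q,T)\sqrt{-g}\,d^4x+S_m .$$
We take $f=-\alpha Q+\phi(T)$, with $\alpha>0$, $\phi$ smooth and $\phi'(0)=0$. Since $-Q$ differs from the Ricci scalar by a divergence, the connection drops out and
$$\alpha G_{\mu\nu}=8\pi T_{\mu\nu}-\phi'\,(T_{\mu\nu}+\Theta_{\mu\nu})+\tfrac12\phi\,g_{\mu\nu}.\tag{1}$$
Here $\Theta_{\mu\nu}=g^{\alpha\beta}\delta T_{\alpha\beta}/\delta g^{\mu\nu}$. We write $\tilde G=\phi'/8\pi$ and assume $1+\tilde G>0$. For a perfect fluid, [3, 4] use $\Theta_{\mu\nu}=pg_{\mu\nu}-2T_{\mu\nu}$.

A collisionless gas is described by a distribution $\mathcal F(x^\mu,P_i)\ge0$ on the mass shell $g^{\mu\nu}P_\mu P_\nu=-M$. The squared mass $M$ equals $1$ in vacuum. Put
$$\sigma=\int\mathcal F\frac{d^3P}{\sqrt{-g}\,P^0},\qquad \mathcal T_{\mu\nu}=\int P_\mu P_\nu\,\mathcal F\frac{d^3P}{\sqrt{-g}\,P^0}.$$
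With the unit of length chosen so that $\alpha=8\pi$, the system we study is
$$G_{\mu\nu}=\mathcal T_{\mu\nu}-V(\sigma)g_{\mu\nu},\qquad M=\mathsf M(\sigma),\qquad \partial_0\mathcal F-\partial_PP_0\cdot\partial_x\mathcal F+\partial_xP_0\cdot\partial_P\mathcal F=0.\tag{2}$$
The functions $\mathsf M>0$ and $V$ are smooth and satisfy
$$V'=-\tfrac12\sigma\,\mathsf M'.\tag{3}$$
The last equation in (2) is the Vlasov equation. It gives $\nabla^\mu\mathcal T_{\mu\nu}=-\frac12\sigma\partial_\nu M$, so (3) makes the source of the Einstein equations conserved.

The tensor $\Theta_{\mu\nu}$ depends on how the matter Lagrangian is specified. Two natural choices lead to (2), both with $\mathcal T_{\mu\nu}=(1+\tilde G)T_{\mu\nu}$.

**(i) The prescription of [3, 4].** Regard the gas as a superposition of dust streams, each with $p=0$. Then $\Theta_{\mu\nu}=-2T_{\mu\nu}$. Equation (1) fixes only the total force, and we close the system by assuming that all particles respond alike, through a common mass. The trace relation $M\sigma=-(1+\tilde G)T$ and (3) give
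$$V=-\frac{\phi}{16\pi},\qquad \ln M=-\int_0^T\frac{\tilde G\,dT}{(1+\tilde G)T},\qquad \sigma=-\frac{(1+\tilde G)T}{M}.$$
We work on a range of $T$ where the last relation is invertible.

**(ii) The variational prescription.** Give each particle the action $\frac12\int(\ell^{-1}g_{\mu\nu}\dot x^\mu\dot x^\nu-\ell)$, with einbein $\ell$. Varying the term $\phi(T)$ multiplies each kinetic term by $1+\tilde G$. This gives
$$V=\frac{T\phi'-\phi}{16\pi},\qquad M=1+\tilde G,\qquad \sigma=-T.$$

In both cases $V(0)=-\phi(0)/16\pi$. For $\phi=\phi(0)-\beta T^2$ and $\tilde\beta=\beta/4\pi$, the mass functions are
$$\text{(i)}\quad 1-M=\tilde\beta\sigma M^3,\qquad\qquad\text{(ii)}\quad M=1+\tilde\beta\sigma.\tag{4}$$
We call a coupling attractive if $\mathsf M'\le0$, as in case (i) of (4). The theory $f(R,T)=\alpha R+\phi(T)$ has the same field equations, so our results apply to it as well.

## 3 Estimation of Perturbations, Cosmological Parameters and Energy Conditions

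### 3.1 Perfect Fluid

Take $\phi=-\beta T^2$ and $p=\omega\rho$, with $\beta>0$ and $-1<\omega<1/3$. Then $\tilde G=\tilde\beta(1-3\omega)\rho>0$, and (1) gives the equations of [4]:
$$3\alpha H^2=8\pi\rho\Big(1+\frac{5+\omega}4\tilde G\Big),\qquad \alpha\dot H=-4\pi(1+\omega)\rho\,(1+\tilde G).$$
Differentiate the first equation and use the second. After one integration,
$$\tilde G(1+\tilde G)^{(3+\omega)/2}\propto(1+z)^{3(1+\omega)},\qquad q=\frac{6(1+\omega)(1+\tilde G)}{4+(5+\omega)\tilde G}-1.$$
Thus $q$ increases with time, from $(1+5\omega)/(5+\omega)$ to $(1+3\omega)/2$. There is no transition to acceleration, and there is no acceleration at all for $\omega\ge-1/5$.

The different conclusion of [4] arises because a rescaling constant is kept in the redshift equation and fitted as a free parameter. That constant cancels when $d/dt=-(1+z)H\,d/dz$ is applied with the unrescaled $H$.

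The source in (1) is a barotropic fluid with pressure $p-\beta T^2/16\pi$ and squared sound speed
$$c_s^2=\frac{2\omega-(1-3\omega)\tilde G}{2+(5+\omega)\tilde G}.$$
This is negative at high density for every $\omega$ in the range, and at all densities for dust. A constant term in $f$ can supply late acceleration, but it does not change $c_s^2$. We therefore turn to the gas.

### 3.2 Collisionless Gas

Let $\bar{\mathcal F}(|P|)$ be smooth on $\mathbb R^3$, positive for $|P|<P_*$ and zero for $|P|\ge P_*$. Consider an expanding solution of (2) with $g=a^2(-d\eta^2+dx^2)$, spatial slices $\mathbb T^3$ and $a\to\infty$. Bars denote its values. With $m^2=a^2\bar M$ and $\mathcal E=\sqrt{m^2+|P|^2}$,
$$\bar\sigma=\frac1{a^2}\int\frac{\bar{\mathcal F}}{\mathcal E}d^3P,\qquad \bar\rho=\frac1{a^4}\int\mathcal E\bar{\mathcal F}d^3P,\qquad \bar p=\frac{\bar\rho-\bar M\bar\sigma}3,\qquad 3H^2=\bar\rho+V(\bar\sigma).$$
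Assume $V(0)>0$. The remaining conformal time is then finite, and we take $\eta\in[\eta_0,0)$. Define
$$\mathcal P(\eta,\zeta)=1+\frac{\mathsf M'(\bar\sigma)}2\int\frac{\bar{\mathcal F}\,d^3P}{\mathcal E\,(|P|^2-\zeta)},\qquad \Delta(\eta)=\mathcal P(\eta,-m^2).$$
The stability condition is
$$\mathcal P(\eta,0)>0\quad\text{and}\quad\mathcal P(\eta,P_*^2)>0\qquad\text{for all }\eta\in[\eta_0,0).\tag{5}$$
For an attractive coupling, the second inequality is automatic.

Initial data consist of a spatial metric $\mathrm g$, a second fundamental form $\kappa$, and a distribution $\mathcal F_{\rm in}\ge0$ supported in $|P|\le P_*+1$. They must satisfy the Einstein constraints, with $M$ the root of $M=\mathsf M(\sigma)$ near $\bar M$. Set
$$\delta=\|\mathrm g-\bar{\mathrm g}\|_{H^{s+1}}+\|\kappa-\bar\kappa\|_{H^s}+\|\mathcal F_{\rm in}-\bar{\mathcal F}\|_{C^s}.$$

**Theorem 1.** *Assume $V(0)>0$, condition (5), and $s\ge12$. If $\delta$ is small enough, the data have a classical development $g=a^2\gamma$ on $[\eta_0,0)\times\mathbb T^3$. With $\bar\gamma$ the Minkowski metric, at all times*
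$$\|\gamma-\bar\gamma\|_{H^{s+1}}+\|\partial_\eta\gamma\|_{H^s}+a^2\|M-\bar M\|_{H^{s-1}}+\|\mathcal F-\bar{\mathcal F}\|_{C^{s-4}}\le C\delta.$$
*The spacetime is future causally geodesically complete. The local Hubble and deceleration parameters differ from their FRW values by $O(\delta/a)$. In particular, $q\to-1$ uniformly in space.*

**Theorem 2.** *If $\Delta(\eta_1)>0>\mathcal P(\eta_1,0)$ at some time $\eta_1$, the linearised equations are ill-posed. More precisely, there are $\eta_2>\eta_1$ and $c_0>0$ such that, for arbitrarily large wave vectors $k$, some solution grows by a factor of at least $C^{-1}e^{c_0|k|}$ between $\eta_1$ and $\eta_2$.*

Theorem 1 has many admissible data. Any smooth $(\mathrm g,\kappa)$ sufficiently near the background can be completed by adding to $\bar{\mathcal F}$ four fixed bump functions of $P$ with coefficients depending on $x$. The constraints determine these coefficients pointwise, because (3) cancels the variation of the mass and the functions $\mathcal E,P_1,P_2,P_3$ are linearly independent.

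We record some consequences of (5). By monotonicity in $\zeta$, it implies $\mathcal P>0$ for all real $\zeta\notin(0,P_*^2)$. In particular $\Delta>0$, and $\Delta\to1$ as $\eta\to0$. Since $\Delta$ is the derivative of $M-\mathsf M(\sigma)$ with respect to $M$, the function $\bar M$ is smooth in $1/a$ up to $1/a=0$.

Put $\tau=-\eta$ and $\mathcal H=a'/a$. From $(1/a)'=-H$, we see that $a\tau$ is smooth and positive on $[\eta_0,0]$. Hence $\mathcal H-\tau^{-1}$ and $\mathcal H'-\tau^{-2}$ are smooth there. Below, "smooth" always means smooth up to $\eta=0$.

### 3.3 Metric Perturbation

Write $g=a^2\gamma$ and raise indices with $\gamma$. Our variables are
$$b^\mu=\gamma^{0\mu}+\delta^\mu_0,\qquad h^{ij}=-\gamma^{00}\gamma^{ij}-\delta^{ij},\qquad y=ab,\qquad \xi=a^2(M-\bar M).$$
We collect them as $U=(\partial b,y,\partial h,h)$ and $W=(y,h,\xi)$. Here $\partial$ stands for all four first derivatives.

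Let $\Gamma^\mu$ be the contracted Christoffel symbols of $\gamma$, and let $n^\mu=\gamma^{0\mu}$. The conformal transformation of the Ricci tensor reads
$$\begin{aligned}R^{\mu\nu}(g)={}&\tfrac12\gamma^{\alpha\beta}\partial_\alpha\partial_\beta\gamma^{\mu\nu}+\mathcal Q^{\mu\nu}-\tfrac12\mathrm{Lie}_\Gamma\gamma^{\mu\nu}+\mathcal H\,\mathrm{Lie}_n\gamma^{\mu\nu}\\&+2(\mathcal H^2-\mathcal H')\gamma^{0\mu}\gamma^{0\nu}+\big(\mathcal H\Gamma^0-(\mathcal H'+2\mathcal H^2)\gamma^{00}\big)\gamma^{\mu\nu},\end{aligned}$$
where $\mathcal Q$ is quadratic in $\partial\gamma$. Impose the gauge $\Gamma^\mu=2\mathcal Hb^\mu$ and use $n=b-\partial_\eta$. The Einstein equations become
$$\tfrac12\gamma^{\alpha\beta}\partial_\alpha\partial_\beta\gamma^{\mu\nu}-\mathcal H\partial_\eta\gamma^{\mu\nu}+\mathcal H'\big(2\gamma^{0(\mu}b^{\nu)}-b^0\gamma^{\mu\nu}\big)+\mathcal Q^{\mu\nu}=\Sigma^{\mu\nu}.\tag{6}$$
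By the Friedmann equations, the source is
$$\Sigma^{\mu\nu}=\mathcal T^{\mu\nu}-a^2(\bar\rho+\bar p)\gamma^{0\mu}\gamma^{0\nu}+a^2\big(\tfrac12M\sigma-\tfrac12(\bar\rho-\bar p)+V(\sigma)-V(\bar\sigma)\big)\gamma^{\mu\nu}.$$

The mass shell relation gives
$$E:=\gamma^{0\mu}P_\mu=\sqrt{(b^iP_i)^2+(\delta^{ij}+h^{ij})P_iP_j+(1-b^0)(m^2+\xi)},\qquad -P_0=\frac{E-b^iP_i}{1-b^0}.\tag{7}$$
For a smooth function $\chi(\eta,P,W)$, define the moment $[\chi]=\int\chi\,\mathcal F\,d^3P$. Then $\sigma=a^{-3}[\chi_0]$, where $\chi_0=a/(\sqrt{-\gamma}\,E)$ is smooth. Likewise, each $a\mathcal T_{\mu\nu}$ is a moment. Hence $a\Sigma$ is a smooth function of $\eta$, $W$ and finitely many moments, and it vanishes on the background.

In the $0\mu$ components of (6), the bracket equals $\gamma^{00}b^\mu$. In the equation for the product $\gamma^{00}\gamma^{ij}$, the terms $\mathcal H'b^0$ cancel. What remains of the bracket is a multiple of $\mathcal H'b^ib^j$, which is smooth in $y$. Dividing by $\gamma^{00}$, we obtain
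$$\Box b+\frac2\tau\partial_\eta b+\frac2{\tau^2}b=F_b,\qquad \Box h+\frac2\tau\partial_\eta h=F_h,\qquad F=N(\eta,U)+a^{-1}\mathcal S.\tag{8}$$
The operator is
$$\Box=\partial_\eta^2-2B^i\partial_\eta\partial_i-A^{ij}\partial_i\partial_j,\qquad B^i=\frac{b^i}{1-b^0},\qquad A^{ij}=\frac{\delta^{ij}+h^{ij}}{(1-b^0)^2}.$$
The function $N$ is smooth with $N(\eta,0)=0$, and $\mathcal S$ has the same form as $a\Sigma$.

**Lemma 1.** *Form $\Box$ from fields with $\sup_\eta\|U\|_{H^s}$ small. Let $(b^*,h^*)$ solve the linear equations (8) with given $F$. Then, for $j=0$ and $j=s$,*
$$\|U^*(\eta)\|_{H^j}\le C\|U^*(\eta_0)\|_{H^j}+C\int_{\eta_0}^\eta\|F\|_{H^j}.$$

*Proof.* Put $u=\partial_\eta b^*$ and $r=b^*/\tau$. Note that $r$ is comparable to $y^*$. With $J=2B^i\partial_iu+A^{ij}\partial_i\partial_jb^*+F_b$, the first equation gives
$$(u+r)'=-\frac{u+r}\tau+J,\qquad (u+2r)'=J.$$
Take the energy
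$$\mathsf E=\frac12\int\big[(u+r)^2+(u+2r)^2+2A^{ij}\partial_ib^*\partial_jb^*\big]d^3x.$$
Differentiate it and integrate $(2u+3r)J$ by parts. The quantities $\partial A$, $\partial B$ and $B/\tau$ are bounded, so
$$\mathsf E'\le-\frac1\tau\int\big[(u+r)^2+3A^{ij}\partial_ib^*\partial_jb^*\big]d^3x+C\mathsf E+C\sqrt{\mathsf E}\,\|F_b\|_{L^2}.$$
The singular term is non-positive.

For $h^*$, use the usual wave energy. Its singular term is also non-positive, and $h^*$ itself is bounded by integrating $\partial_\eta h^*$. For $j=s$, the commutators of spatial derivatives with $A$ and $B$ are bounded by $C\|U^*\|_{H^s}$. Gronwall's inequality on the finite interval completes the proof. ∎

### 3.4 Energy Density and Other Moments

The particles disperse in the time $\theta$ defined by $d\theta=d\eta/a$. Its range $[\theta_0,\theta_\infty)$ is finite. By (7) and Taylor's formula, the Hamiltonian in this time is
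$$K=-aP_0=a^2\sqrt{\bar M}+\tfrac12m\,y^0+K_1(\eta,P,W),\tag{9}$$
with $K_1$ smooth. On the background, $\partial_PK=aP/\mathcal E$ and $\partial_\xi K=a/2\mathcal E$.

For $\lambda\ge1$, introduce the weighted norms
$$|U|_j=\sup_\eta e^{-\lambda(\eta-\eta_0)}\|U\|_{H^j},\qquad \|\xi\|_j^2=\int e^{-2\lambda(\eta-\eta_0)}\|\xi\|_{H^j}^2\,d\theta.$$
From now on, constants $C$ do not depend on $\lambda$. The Cauchy–Schwarz inequality gives
$$e^{-\lambda(\eta-\eta_0)}\int_{\theta_0}^\theta\|\xi\|_{H^j}\,d\vartheta\le C\lambda^{-1/2}\|\xi\|_j.\tag{10}$$

The next lemma recovers the lost derivative. It is the averaging lemma of Han-Kwan and Rousset [13], and we include its short proof.

**Lemma 2.** *Let $\Omega(\theta,\vartheta,x,w)$ be supported in a fixed ball in $w$, with $C^6_{x,w}$ norm at most $\Omega_*$. Then*
$$\Big\|\int_{\theta_0}^\theta\!\!\int\Omega\cdot\nabla\psi\big(\vartheta,x-(\theta-\vartheta)w\big)\,dw\,d\vartheta\Big\|_0\le C\Omega_*\|\psi\|_0.$$

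*Proof.* Expand in Fourier series in $x$. Integrating by parts four times in $x$ and twice in $w$, we bound the kernel from $(\vartheta,k)$ to $(\theta,l)$ by
$$C\Omega_*\langle l-k\rangle^{-4}\,|k|\,\langle k(\theta-\vartheta)\rangle^{-2}.$$
Its sum and integral over either pair of variables is at most $C\Omega_*$. The decreasing weight only reduces the kernel, so Schur's test applies. ∎

Now let $(b,h,\xi)$ be arbitrary fields for which
$$\varepsilon:=\delta+\sup\|U\|_{H^s}+\sup\|\xi\|_{H^{s-1}}+\|\xi\|_{L^2_\theta H^s}$$
is small. Let $\mathcal F$ solve the Vlasov equation in these fields, with data $\mathcal F_{\rm in}$. For $n=1,2$, set
$$\mathcal N_n(\theta)=\delta+\int_{\theta_0}^\theta\big(\|\xi\|_{H^s}+a^n\|U\|_{H^s}\big)d\vartheta.$$
Since $a\,d\theta=d\eta$, we have $\mathcal N_1\le C\varepsilon$. The integral $\int a^2d\theta$ grows only like $|\ln\tau|$, which is square integrable in $\theta$. Together with (10), this gives
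$$\|\mathcal N_2\|_0\le C\big(\delta+|U|_s+\lambda^{-1/2}\|\xi\|_s\big).\tag{11}$$

Let $\bar X$ be the position at time $\vartheta$ of the background characteristic through $(x,P)$ at time $\theta$. Define the linear response
$$\mathcal K_\chi\xi=\int_{\theta_0}^\theta\!\!\int\chi(\eta,P,0)\,\frac a{2\mathcal E}(\vartheta)\,\nabla_P\bar{\mathcal F}\cdot\nabla\xi(\vartheta,\bar X)\,d^3P\,d\vartheta.$$
Let $[\chi]_0$ be the background moment, and put $\chi_W=\int\partial_W\chi(\eta,P,0)\bar{\mathcal F}d^3P$.

**Lemma 3.** *We have $\|\mathcal K_\chi\xi\|_j\le C\|\xi\|_j$, and*
$$[\chi]=[\chi]_0+\chi_W\cdot W+\mathcal K_\chi\xi+\mathcal R,$$
*where*
$$\|\mathcal R\|_s\le C\big(\delta+|U|_s+(\lambda^{-1/2}+\varepsilon)\|\xi\|_s\big),\tag{12}$$
$$\|\mathcal R(\theta)\|_{H^{s-1}}\le C\big(\mathcal N_1+\varepsilon\|W\|_{H^{s-1}}\big).\tag{13}$$
*If $D$ denotes the difference between two sets of fields with the same $\mathcal F_{\rm in}$, then*
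$$\|D\mathcal R\|_0\le C\big(|DU|_0+(\lambda^{-1/2}+\varepsilon)\|D\xi\|_0\big).\tag{14}$$

*Proof.* We may assume that the fields are smooth in $x$. The general case follows by mollification and weak limits.

*Step 1: the flow.* Write the vector field $\mathcal V=(\partial_PK,-\partial_xK)$ as $\bar{\mathcal V}+\mathcal V_1$, where $\bar{\mathcal V}$ is its background value. Let $Z=(X,\Pi)$ be the characteristic at time $\vartheta\le\theta$ through $(x,P)$ at time $\theta$, for $|P|\le P_*+2$. The flow preserves phase-space volume.

By (9) and the Moser estimates,
$$\|\mathcal V_1\|_{H^{s-1}}\le C\big(\|\xi\|_{H^s}+a\|U\|_{H^s}\big),\qquad \int\|\mathcal V_1\|_{C^{s-4}}\,d\theta\le C\varepsilon.$$
The second bound uses Sobolev embedding in $x$ only. Hence $Z-\bar Z$ and $\mathcal F-\bar{\mathcal F}$ are $O(\varepsilon)$ in $C^{s-4}$, and $\mathcal F$ stays supported in $|P|\le P_*+3/2$.

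*Step 2: derivatives of order below $s$.* For a multi-index $I$ in $x$,
$$\frac d{d\vartheta}\partial^IZ=\nabla\mathcal V(Z)\,\partial^IZ+\sum_{j\ge2}\nabla^j\mathcal V(Z)\big[\partial^{I_1}Z,\dots,\partial^{I_j}Z\big].\tag{15}$$
We claim that
$$\|\partial^I(Z-\bar Z)\|_{L^2_{x,P}}+\|\partial^I(\mathcal F-\bar{\mathcal F})\|_{L^2_{x,P}}\le C\mathcal N_1(\theta)\qquad\text{for }|I|\le s-1.\tag{16}$$
For $|I|\le1$, the bound on $Z$ follows directly from Gronwall's inequality. For larger $|I|$ we use induction. The sum in (15) has three kinds of term.

- Terms containing $\bar{\mathcal V}$ involve only derivatives of $\Pi-P$, because $\bar{\mathcal V}$ does not depend on $x$. Put the highest derivative in $L^2$ and the others in $L^\infty$.
- In terms containing $\mathcal V_1$ with all $|I_i|\le s-4$, put $\nabla^j\mathcal V_1(Z)$ in $L^2$, using volume preservation.
- In the remaining terms, one $|I_i|$ exceeds $s-4$, so $j\le4$. Put that factor in $L^2$ and all the others in $L^\infty$.

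Gronwall's inequality now gives the bound on $Z$. The bound on $\mathcal F=\mathcal F_{\rm in}(Z|_{\theta_0})$ follows from the chain rule, on writing $\mathcal F_{\rm in}=\bar{\mathcal F}+(\mathcal F_{\rm in}-\bar{\mathcal F})$ and estimating the products in the same way.

*Step 3: derivatives of order $s$.* Let $|I|=s$. The same chain rule gives
$$\partial^I\mathcal F=\nabla\mathcal F_{\rm in}(Z)\cdot\partial^IZ\,\big|_{\theta_0}+O_{L^2}(\mathcal N_1).$$
Along a characteristic, $\nabla\mathcal F$ solves the adjoint of the homogeneous part of (15). Also $\partial^IZ=0$ at $\vartheta=\theta$. So the first term equals minus the time integral of $\nabla\mathcal F(\vartheta,Z)$ paired with the sum in (15).

The terms with $j<s$ are estimated as in Step 2. For $j=s$, note that $\nabla y=a\nabla b$ and $\nabla h$ belong to $H^s$. Therefore
$$\nabla^s\mathcal V_1=\big(0,-\partial_\xi K\,\nabla_x^{s+1}\xi\big)+O_{L^2}\big(\|\xi\|_{H^s}+a^2\|U\|_{H^s}\big).$$
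Writing $\partial^I=\partial_{l_1}\cdots\partial_{l_s}$, we obtain
$$\partial^I\mathcal F=\int_{\theta_0}^\theta(\partial_\xi K\,\nabla_P\mathcal F)(\vartheta,Z)\cdot(\nabla\partial_{i_1}\cdots\partial_{i_s}\xi)(\vartheta,X)\,\partial_{l_1}X^{i_1}\cdots\partial_{l_s}X^{i_s}\,d\vartheta+O_{L^2}(\mathcal N_2).\tag{17}$$

*Step 4: averaging.* Let $w$ be the mean of $\partial_PK$ along the characteristic over $[\vartheta,\theta]$. Then $X=x-(\theta-\vartheta)w$.

On the background, $\partial_P\bar w$ is an average of Hessians of $a\mathcal E$, so it is uniformly positive definite. Moreover $w-\bar w=O(\varepsilon)$ in $C^7$, uniformly in both times. Hence $P\mapsto w$ is a diffeomorphism onto its image, and its inverse is $C^7$-close to the background one.

Multiply (17) by $\chi$, integrate over $P$, and change variables to $w$. The result is a finite sum of operators of the form in Lemma 2, acting on derivatives of $\xi$ of order $s$. Their amplitudes differ by $O(\varepsilon)$ in $C^6$ from those of $\mathcal K_\chi\partial^I\xi$. Lemma 2 then gives the bound on $\mathcal K_\chi$, which commutes with spatial derivatives, and also
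$$\Big\|\int\chi\,\partial^I\mathcal F\,d^3P-\mathcal K_\chi\partial^I\xi\Big\|_0\le C\varepsilon\|\xi\|_s+C\|\mathcal N_2\|_0.$$

*Step 5: the remainder.* Split $[\chi]=\int\chi\bar{\mathcal F}+\int\chi(\mathcal F-\bar{\mathcal F})$. The first part equals $[\chi]_0+\chi_W\cdot W$ plus a term quadratic in $W$.

In the second part, consider a term with at most $s-1$ derivatives on $\mathcal F-\bar{\mathcal F}$. If $\chi$ carries at most $s-3$ derivatives, use (16). Otherwise use the $C^{s-4}$ bound of Step 1 and put the derivative of $\chi$ in $L^2$. We also have $\|\mathcal K_\chi\xi\|_{H^{s-1}}\le C\mathcal N_1$ directly from the definition. This proves (13). Adding Step 4 and (11) proves (12).

*Step 6: differences.* Label the two sets of fields $(1)$ and $(2)$. Then
$$(\partial_\theta+\mathcal V_{(1)}\cdot\nabla)D\mathcal F=-D\mathcal V\cdot\nabla\mathcal F_{(2)},$$
and, pointwise,
$$D\mathcal V=\big(0,-\partial_\xi K_{(1)}\nabla D\xi\big)+O\big(|D\xi|+a^2|DU|\big).$$
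Duhamel's formula gives (17) for $D\mathcal F$, with $D\xi$ in place of the derivatives of order $s$ and without the factors $\partial X$. Step 4 and the argument for (11) then give (14). ∎

### 3.5 Particle Mass

The equation $M=\mathsf M(\sigma)$ reads $\xi=a^2\big(\mathsf M(a^{-3}[\chi_0])-\bar M\big)$. Insert Lemma 3, and note that $\partial_\xi\chi_0=-a/2\mathcal E^3$ on the background. The equation becomes
$$\mathcal L\xi=\mathcal G(U,\xi),\qquad \mathcal L=\Delta-a^{-1}\mathsf M'(\bar\sigma)\,\mathcal K_{\chi_0}.\tag{18}$$
Here $\mathcal G$ is the sum of a bounded linear expression in $(y,h)$, a bounded multiple of $\mathcal R$, and a term quadratic in $[\chi_0]-[\chi_0]_0$. Thus $\mathcal G$ satisfies (12) and (14). It also satisfies (13) with $C\|U\|_{H^s}$ added on the right.

**Lemma 4.** *Under condition (5), $\mathcal L$ is invertible and $\|\mathcal L^{-1}\psi\|_j\le C\|\psi\|_j$.*

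*Proof.* On the Fourier mode $k$, the integral part of $\mathcal L$ has a kernel of the form $|k|\,G(\theta,\vartheta,|k|(\theta-\vartheta))$. In the variable $\bar w$, the function $G(\theta,\vartheta,\cdot)$ is a Fourier transform of a smooth compactly supported function. So $\langle t\rangle^2G(\theta,\vartheta,t)$ is bounded and is continuous in $(\theta,\vartheta)$, uniformly in $t$, up to $\theta_\infty$.

Freeze the coefficients at a time $\theta_1<\theta_\infty$. Put $v=|P|/\mathcal E$, and let $\mu$ be the cosine of the angle between $P$ and $k$. For a phase velocity $c$ with $\operatorname{Im}c>0$, the Laplace symbol of the frozen operator is
$$\Delta-\frac{\mathsf M'}2\int\frac{\mu\,\bar{\mathcal F}'(|P|)}{\mathcal E^2(v\mu-c)}\,d^3P.$$
Integrate by parts in $|P|$, using
$$\frac d{dv}\,\frac12\int_{-1}^1\frac{v^2\mu\,d\mu}{v\mu-c}=\frac{v^2}{v^2-c^2},\qquad \frac{dv}{d|P|}=\frac{m^2}{\mathcal E^3}.$$
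The symbol becomes
$$1+\frac{\mathsf M'}2\int\frac{\bar{\mathcal F}}{\mathcal E^3}\Big(1+\frac{m^2}{|P|^2-c^2\mathcal E^2}\Big)d^3P=\mathcal P(\eta,\zeta),\qquad \zeta=\frac{m^2c^2}{1-c^2}.\tag{19}$$

If $\mathsf M'=0$, the symbol is $1$. Otherwise it has no zero in the closed upper half-plane, for the following reasons.

- For non-real $\zeta$, its imaginary part is non-zero.
- For $0<\zeta<P_*^2$, its boundary value has non-zero imaginary part, by the Plemelj formula and $\bar{\mathcal F}>0$.
- For all other real $\zeta$, it is positive by (5). At $c=\pm1$ it equals $1$.

The symbol is continuous and tends to $\Delta>0$ as $|c|\to\infty$, so it is bounded away from zero. The frozen operator therefore has a causal inverse on $L^2$, bounded uniformly in $k$. For $k=0$ it is multiplication by $\Delta$, and at $\theta_1=\theta_\infty$ it is the identity.

By Schur's test and the continuity of $G$ and $\Delta$, the operator $\mathcal L$ is a small perturbation of the frozen one on a short interval around $\theta_1$. It is therefore invertible there. Cover $[\theta_0,\theta_\infty]$ by finitely many such intervals and solve successively, treating the earlier intervals as a bounded source. This gives
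$$\int_{\theta_0}^\theta\|\mathcal L^{-1}\psi\|_{H^j}^2\le C\int_{\theta_0}^\theta\|\psi\|_{H^j}^2\qquad\text{for every }\theta.$$
A positive decreasing weight is a superposition of indicator functions of such intervals. The weighted bound follows with the same constant. ∎

### 3.6 Global Solution

At $\eta_0$, take $b=0$, obtain $h$ and $\partial_\eta h$ from $(\mathrm g,\kappa)$, and choose $\partial_\eta b$ so that the gauge condition holds. Then $\|U(\eta_0)\|_{H^s}\le C\delta$.

Given fields $(b,h,\xi)$, solve the Vlasov equation in them. Define $(b^*,h^*)$ by the linear equations (8), with $\Box$ and $F$ formed from the given fields. Define $\xi^*=\mathcal L^{-1}\mathcal G(U,\xi)$. We study this map on the set
$$\mathcal B=\Big\{\lambda^{1/4}|U|_s+\|\xi\|_s\le\varrho,\quad \sup\|\xi\|_{H^{s-1}}\le L\varrho\Big\}.$$

Lemma 3 gives $\|\mathcal S\|_s\le C(\delta+|U|_s+\|\xi\|_s)$. Since $a^{-1}d\eta=d\theta$, Lemma 1 and (10) give
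$$|U^*|_s\le C\delta+C\lambda^{-1/2}\big(|U|_s+\|\xi\|_s\big).$$
Lemma 4 and (12) give
$$\|\xi^*\|_s\le C\big(\delta+|U|_s+(\lambda^{-1/2}+\varepsilon)\|\xi\|_s\big).$$
Combining these,
$$\lambda^{1/4}|U^*|_s+\|\xi^*\|_s\le C\lambda^{1/4}\delta+C(\lambda^{-1/4}+\varepsilon)\big(\lambda^{1/4}|U|_s+\|\xi\|_s\big).\tag{20}$$
Fix $\lambda$ so that $C\lambda^{-1/4}\le1/4$, and put $\varrho=2C\lambda^{1/4}\delta$.

Next, $\Delta\xi^*=a^{-1}\mathsf M'\mathcal K_{\chi_0}\xi^*+\mathcal G$. Using (13) and $\|\mathcal K_{\chi_0}\xi^*\|_{H^{s-1}}\le C\int\|\xi^*\|_{H^s}d\theta$, we find
$$\sup\|\xi^*\|_{H^{s-1}}\le C_\lambda\varrho+C\varepsilon L\varrho,$$
where $C_\lambda$ does not depend on $L$. Fix $L=2C_\lambda$. Now $\varepsilon=O(\delta)$, so for small $\delta$ the map sends $\mathcal B$ into itself.

For differences, use Lemmas 1 and 4 with $j=0$, together with (14). The change in $\Box$ adds a source bounded by $C\|DU\|_{L^2}$, because the coefficient of $\partial_\eta^2$ is fixed. We obtain (20) for the differences, with $s$ replaced by $0$ and without the $\delta$ term. We may take the constant $C$ to be common to both estimates.

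The map is therefore a contraction in the norm $\lambda^{1/4}|U|_0+\|\xi\|_0$. The set $\mathcal B$ is complete in this norm, by weak lower semicontinuity of the higher norms. So there is a unique fixed point in $\mathcal B$. Together with Step 1 of Lemma 3, it satisfies the estimate of Theorem 1.

At the fixed point, $\xi$ is at each point the unique small root of the mass equation, since $\Delta>0$. It therefore inherits continuity in time from $\gamma$ and $\mathcal F$. The equations then express time derivatives through spatial ones. Since $s\ge12$, we get $\gamma\in C^3$ and $\mathcal F,M\in C^2$.

It remains to check the gauge. Put $\mathcal C^\mu=\Gamma^\mu-2\mathcal Hb^\mu$. The reduced equations differ from the Einstein equations by $\nabla_{(\mu}\mathcal C_{\nu)}+\mathcal H\mathcal C^0\gamma_{\mu\nu}$, where $\nabla$ is the connection of $\gamma$. The source is conserved by (3), so the Bianchi identity gives a linear homogeneous wave system for $\mathcal C$.

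Initially $\mathcal C=0$, and the constraints then give $\partial_\eta\mathcal C=0$, by the standard argument [16]. Hence $\mathcal C\equiv0$, and we have a solution of (2).

### 3.7 Hubble and Deceleration Parameters

Let $H_{\rm loc}$ be one third of the mean curvature of the slices, and let $\hat n$ be their future unit normal. Define $q_{\rm loc}=-1-\hat n(H_{\rm loc})/H_{\rm loc}^2$. With $\kappa_\gamma$ the mean curvature for $\gamma$,
$$H_{\rm loc}=H\sqrt{1-b^0}+\frac{\kappa_\gamma}{3a}.$$
We have $b=O(\delta/a)$, and $\partial\gamma$ and its spatial derivatives are $O(\delta)$. Equation (8) gives $\partial_\eta^2\gamma=O(a\delta)$. Therefore
$$H_{\rm loc}=H+O(\delta/a),\qquad q_{\rm loc}=q+O(\delta/a).$$
On the background, $H\to\sqrt{V(0)/3}$ and $q\to-1$.

A causal geodesic has the Hamiltonian (7), with $m^2+\xi$ replaced by $a^2$ or $0$. Since $a\nabla b$ and $\nabla h$ are bounded, $|dP/d\eta|\le C(1+|P|)$. Thus $P$ stays bounded and $E\le Ca$. The affine length is $\int a^2E^{-1}d\eta\ge C^{-1}\int a\,d\eta=\infty$. This completes the proof of Theorem 1. ∎

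### 3.8 Instability

We now prove Theorem 2. Linearise (2) in the same gauge, with $k$ along the $x^1$ axis, and let $\gamma_1,\mathcal F_1$ denote the perturbations. Near $\eta_1$, the mass equation gives
$$\xi=\frac{\mathsf M'}\Delta\int\frac{\mathcal F_1}{\mathcal E}d^3P+O(|\gamma_1|).$$
Put $\mathbf u=(|k|\gamma_1,\partial_\eta\gamma_1,\mathcal F_1)$, with $\mathcal F_1\in L^2(|P|\le P_*)$. Then
$$\mathbf u'=|k|\,\mathcal A(\eta)\mathbf u+O(1)\mathbf u.$$
The operator $\mathcal A$ is bounded and norm-continuous in $\eta$. It is the direct sum of a skew-adjoint wave block and the operator
$$\mathcal F_1\mapsto-i\mu v\,\mathcal F_1+\frac{i\mu\bar{\mathcal F}'}{2\mathcal E}\,\frac{\mathsf M'}\Delta\int\frac{\mathcal F_1}{\mathcal E}d^3P.$$

This is a rank-one perturbation of a skew-adjoint operator. Its spectrum off the imaginary axis consists of the eigenvalues $-ic$ at which (19) vanishes. By hypothesis and monotonicity, $\mathcal P(\eta_1,\cdot)$ has exactly one zero in $(-m^2,0)$. The eigenvalues off the axis are therefore $\pm2\varpi$, for some $\varpi>0$.

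We use the following form of Lyapunov's theorem [17, Ch. I]. If a bounded operator $\mathcal A_0$ on a Hilbert space has no imaginary spectrum, there is a bounded self-adjoint $\mathcal J$ with $\mathcal J\mathcal A_0+\mathcal A_0^*\mathcal J\ge1$.

Apply it to $\mathcal A_0=\mathcal A(\eta_1)-\varpi$. The form $\langle\mathcal J\mathbf u,\mathbf u\rangle$ is then positive on the eigenvector with eigenvalue $2\varpi$. For $\eta$ in a short interval $[\eta_1,\eta_2]$ and $|k|$ large,
$$\frac d{d\eta}\langle\mathcal J\mathbf u,\mathbf u\rangle\ge2\varpi|k|\,\langle\mathcal J\mathbf u,\mathbf u\rangle.$$

Take this eigenvector as the initial $\mathcal F_1$. It is axisymmetric, so its momentum density is parallel to $k$. The linearised constraints can therefore be solved by a pure-trace perturbation of $\kappa$ of size $O(|k|^{-1})$ and a conformal perturbation of $\mathrm g$ of size $O(|k|^{-2})$. These change $\mathbf u$ by $O(|k|^{-1})$, so the form stays positive.

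The gauge propagates as in Section 3.6. The solution grows by at least $C^{-1}e^{\varpi(\eta_2-\eta_1)|k|}$, which proves Theorem 2. ∎

### 3.9 Quadratic Model and Energy Conditions

For any coupling with $V(0)>0$, both values of $\mathcal P$ in (5) equal $1+O(1/a)$. Every background of Section 3.2 is therefore stable from a sufficiently late time. For the quadratic model, more is true.

**Corollary.** *Let $f=-\alpha Q-\beta T^2-2\alpha\Lambda$ with $\Lambda>0$, and fix $\bar{\mathcal F}$. In either prescription there is $\beta_*>0$ such that, for $0<\beta<\beta_*$, the FRW solution exists for all $a>0$. It decelerates at early times and accelerates at late times, and Theorem 1 applies from every initial time.*

*Proof.* In case (ii) we have $\mathsf M'=\tilde\beta$ and $\mathcal E\ge|P|$. So (5) holds at all times if
$$\frac\beta{8\pi}\int\frac{\bar{\mathcal F}\,d^3P}{|P|\,(P_*^2-|P|^2)}<1.$$

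In case (i), equation (4) gives $0<M\le1$ and $\mathsf M'=-\tilde\beta M^4/(3-2M)$. On the background it also gives $\tilde\beta\bar M^4\int\bar{\mathcal F}\mathcal E^{-1}d^3P=(1-\bar M)m^2$. Using $\mathcal E\ge m$, we obtain
$$1-\mathcal P(\eta,0)\le\min\Big\{\frac m{6\int\bar{\mathcal F}\mathcal E^{-1}d^3P},\ \frac{\tilde\beta}{2m}\Big\}\int\frac{\bar{\mathcal F}}{|P|^2}d^3P.$$
The first bound is below $1/2$ for $m\le m_1$, where $m_1$ depends only on $\bar{\mathcal F}$. The second is below $1/2$ for $m\ge m_1$ once $\beta$ is small.

In both cases $\Delta\ge1/2$, and $\bar\sigma\le a^{-2}\int\bar{\mathcal F}|P|^{-1}d^3P$. So $\bar M$ continues from $a=\infty$ to all $a>0$. Moreover,
$$|V-V(0)|=\tfrac14\tilde\beta T^2\le\tfrac14\bar M\bar\sigma\le\tfrac14\bar\rho.$$
Hence $H^2>0$, and
$$6H^2q=\bar\rho+3\bar p-2V\ge\tfrac12\bar\rho-2V(0).$$
The right side is positive for small $a$, because $\bar\rho\to\infty$. At late times $q\to-1$. ∎

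We note four consequences.

- The matter tensor $T_{\mu\nu}=\mathcal T_{\mu\nu}/(1+\tilde G)$ is a positive superposition of tensors $P_\mu P_\nu$ with $P$ timelike. The null, weak, strong and dominant energy conditions therefore hold at every point of every solution in Theorem 1.
- If the initial time in the Corollary is early enough, all sufficiently close inhomogeneous solutions also pass from deceleration to acceleration at every point.
- The last inequality in the proof shows that $q>0$ when $\Lambda=0$. The constant term is thus necessary for acceleration in this model.
- For a slow, weakly coupled gas in case (i), the threshold $\mathcal P(\eta,0)=0$ is, to leading order, $(\beta\rho/8\pi)\langle v^{-2}\rangle=1$. Velocity dispersion must overcome the negative $c_s^2\simeq-\beta\rho/8\pi$ of dust.

## 4 Summary and Conclusion

We have revisited the FRW model of Godani and Samanta [4]. With $p=\omega\rho$ its equations can be solved exactly. They give no transition to acceleration, and the squared sound speed is negative at high density.

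With a collisionless gas and a positive vacuum term, the picture changes. For a general smooth trace coupling, condition (5) gives global nonlinear stability without symmetry. The perturbed universes are future geodesically complete, approach de Sitter expansion, and contain matter obeying all the energy conditions. For the quadratic model with small $\beta$, this holds from any time after the big bang.

For attractive couplings, which include the quadratic model in the prescription of [4], Theorems 1 and 2 settle every background with $\Delta>0$ except the marginal case, where the minimum of $\mathcal P(\eta,0)$ is zero. We have not shown that the second inequality in (5), which matters only for repulsive couplings, is necessary. We have assumed compact momentum support, and we have not fitted the model to data. Thermal distributions and Lagrangians nonlinear in $Q$ remain to be studied.
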